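# Countable dense homogeneous compacta without Cantor sets: beyond CH, and connected examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Gutiérrez used CH to construct a crowded zero-dimensional compact CDH space containing no Cantor set. We construct such a space from $\mathfrak b=\mathfrak c$. Under CH we make it hereditarily Lindelöf as well as hereditarily separable, and we also construct a connected example, answering a question of his. Finally, we construct a non-metrizable CDH continuum in ZFC.

## 1. Introduction

All spaces are Hausdorff. A separable space $X$ is *countable dense homogeneous* (CDH) if for all countable dense $D,E\subseteq X$ some homeomorphism of $X$ maps $D$ onto $E$.

**Known results.** Hernández-Gutiérrez [HG], improving an argument of Hrušák from $\diamondsuit$, proved under CH that there is a crowded, first countable, hereditarily separable, zero-dimensional compact CDH space with no copy of the Cantor set. To my knowledge this is the best result on the problem. He asked whether it is consistent that no such compact CDH space exists, and whether there is a connected example.

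Hernández-Gutiérrez, Hrušák and van Mill [HHM] constructed a non-metrizable compact CDH space in ZFC. It is zero-dimensional and contains Cantor sets. The existence of a connected one in ZFC was left open there and in [HG]. If $\mathfrak p>\aleph_1$, then $[0,1]^{\omega_1}$ and other uncountable products are connected examples [SZ, MS]. Without the CDH requirement, Hart and Kunen [HK] obtained from CH a separable first countable continuum with no Cantor sets.

**New results.** Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination.

**Theorem A.** *Assume $\mathfrak b=\mathfrak c$. There is a crowded, first countable, zero-dimensional compact CDH space $X$ in which every uncountable closed subspace has weight $\mathfrak c$. In particular, $X$ contains no Cantor set. Under CH, $X$ can also be taken hereditarily separable and hereditarily Lindelöf.*

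**Theorem B.** *Assume CH. There is a nondegenerate, first countable, locally connected CDH continuum that contains no Cantor set.*

**Theorem C.** *In ZFC there is a first countable, locally connected CDH continuum of weight $\aleph_1$.*

Theorem A contains the main theorem of [HG] and strengthens its conclusion under CH. Its hypothesis follows from Martin's Axiom and is consistent with arbitrarily large $\mathfrak c$. Theorem B answers the last question of [HG] under CH. Theorem C answers the question from [HHM], although that space does contain Cantor sets. I do not decide whether ZFC alone gives an example without Cantor sets.

Splitting free orbits while controlling fixed points is the strategy of [HG]. Our main new tools are Lemma 1, a ping-pong argument that handles fewer than $\mathfrak b$ partial homeomorphisms at once, and Lemma 5, a counterpart for the sphere. The use of weak diamond with a Bernstein-type colouring follows [HK], where it is traced to Gregory and to Devlin and Shelah. The use of $\lambda'$-sets follows [HHM].

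A continuous surjection of compacta is *irreducible* if every nonempty open set contains a fibre. In that case a set is dense if and only if its image is dense. The map is *monotone* if its fibres are connected.

## 2. A free extension lemma

Let $K=2^\omega$. An *almost homeomorphism* is a homeomorphism of a cocountable subset of $K$ onto itself.

Given an indexed family $\mathcal H$ of such maps, we read each word in the letters $h^{\pm1}$, $h\in\mathcal H$, as a composition of partial maps. It is a homeomorphism between cocountable sets, and freely reducing the word only extends the map. We write $w[A]$ for $w[A\cap\operatorname{dom}w]$. Call $\mathcal H$ *almost free* if every nonempty reduced word has only countably many fixed points.

**Lemma 1.** *Let $\mathcal H$ be almost free and $Z\subseteq K$, with $|\mathcal H|,|Z|<\mathfrak b$. Let $Y$ be a Cantor set and $q:Y\to K$ a continuous finite-to-one surjection that is one-to-one over $K\setminus N$, where $N$ is countable. Put $\tilde N=q^{-1}[N]$. Suppose that $D,E\subseteq\tilde N$ and that $D$, $E$, $\tilde N\setminus D$, $\tilde N\setminus E$ are dense in $Y$.*

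*Then there is a homeomorphism $H$ of $Y$ with $H[D]=E$ and $H[\tilde N]=\tilde N$ such that the induced homeomorphism $h$ of $K\setminus N$ satisfies:*

(i) *$\mathcal H$ together with the new letter $h$ is almost free;*

(ii) *$w[Z]\cap Z=\emptyset$ for every reduced word $w$ containing $h^{\pm1}$.*

*If $\mathcal H$ and $Z$ are countable and $\mathcal C$ is a countable family of closed nowhere dense subsets of $K$, we can also require:*

(iii) *$w[Z]\cap C=\emptyset$ for all such $w$ and all $C\in\mathcal C$.*

*Proof.* Put $\mathcal C=\emptyset$ if (iii) is not wanted. Identify $Y_0=Y\setminus\tilde N$ with $K\setminus N$ by $q$, which is a homeomorphism between these sets. Call reduced words over $\mathcal H$ *old*. Enlarging $Z$, assume it is closed under old words.

**Step 1: generic points.** Choose disjoint countable dense sets $P_0,P_1\subseteq Y_0$, with union $P$, such that for every $p\in P$ and every old $w$:

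- $w(p)$ is defined and lies outside $N\cup Z\cup\bigcup\mathcal C$;
- $w(p)\notin P$ if $w$ is nonempty.

The points can be chosen one at a time. Each must avoid fewer than $\mathfrak c$ points or, in case (iii), a meagre set.

**Step 2: small neighbourhoods.** Fix a homeomorphism of $Y$ with $2^\omega$, and let $[y]_m$ be the cylinder of length $m$ about $y\in Y$. Write $P\cup\tilde N$ as an increasing union of finite sets $T_m$.

Choose an increasing function $\ell$, with $\ell(m)\ge m$, such that for each $m$ the sets $O_m(t)=[t]_{\ell(m)}$, $t\in T_m$, are pairwise disjoint. We also require that, for each old $w$, each $z\in Z\cap Y_0$ and each $C\in\mathcal C$, the following hold for all large $m$, all $p\in P\cap T_m$ and all $t\in T_m$.

(a) If $y\in O_m(p)\cap Y_0$ and $w(y)\in Y_0$, then $w(y)\in[w(p)]_m$. Moreover $w(y)\notin O_m(t)$, unless $w$ is empty and $t=p$.

(b) $z\notin O_m(t)$.

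(c) $w[O_m(p)\cap Y_0]\cap C=\emptyset$.

For fixed $w,z,C,m$, these hold whenever $\ell(m)$ is large enough, by Step 1 and continuity. So $\ell$ need only dominate fewer than $\mathfrak b$ functions.

**Step 3: construction of $H$.** A *box* is a product $U\times V$ of nonempty clopen subsets of $Y$, called its first and second *sides*. A *matching* is a finite set of boxes whose first sides partition $Y$ and whose second sides partition $Y$. At time $n$ we have:

- a matching $\mathcal M_n$;
- a finite injection $\varphi_n\subseteq\tilde N^2\cap\bigcup\mathcal M_n$, whose pairs $(d,e)$ are called *anchors* and satisfy $d\in D\Leftrightarrow e\in E$;
- a *mark* in each side of each box, taken from $P_0$ for first sides and from $P_1$ for second sides.

Start with $\mathcal M_0=\{Y\times Y\}$, no anchors, and any marks.

At time $n$, the *pieces* of a side are its nonempty intersections with cylinders of length $n$. In each piece choose a *spare point* different from the mark, from $P_0$ for first sides and from $P_1$ for second sides. In a fixed enumeration of $\tilde N$, let $c_n$ be the first point outside $\operatorname{dom}\varphi_n$ if $n$ is even, and outside $\operatorname{ran}\varphi_n$ if $n$ is odd.

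Choose $m_n\ge n$, larger than all earlier $m_j$, so that every side is a union of cylinders of length $m_n$, and so that $T_{m_n}$ contains $c_n$ and all marks, spare points and coordinates of anchors. Write $O(t)=O_{m_n}(t)$. To form $\mathcal M_{n+1}$, replace each box $U\times V$, with marks $u,v$, by the following boxes.

1. For each anchor $(d,e)\in U\times V$, take the *anchor box* $O(d)\times O(e)$.
2. From each piece of $U$ remove $O(u)$ and these sets $O(d)$. Pair the resulting sets, as first sides, with the members of a clopen partition of $O(v)$.
3. From each piece of $V$ remove $O(v)$ and these sets $O(e)$. Pair the resulting sets, as second sides, with the members of a clopen partition of $O(u)$.

The sides coming from pieces are called *large*. Each contains its spare point, which becomes its mark. The other sides are called *small* and are marked arbitrarily. A small side lies in $O(t)$ for one of the points $t=d,e,u,v$ above, which we call its *centre*. Every box that is not an anchor box has one large side and one small side with centre in $P$.

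Suppose $n$ is even. The first side containing $c_n$ is large, because the sets $O(t)$ are disjoint. Choose a partner for $c_n$ in the opposite side, from $E$ if $c_n\in D$ and from $\tilde N\setminus E$ otherwise. Add this anchor to obtain $\varphi_{n+1}$. For odd $n$ proceed symmetrically.

Every side at time $n+1$ lies in a cylinder of length $n$. Hence $\bigcap_n\bigcup\mathcal M_n$ is the graph of a homeomorphism $H$. It contains all anchors, so $H[D]=E$ and $H[\tilde N]=\tilde N$. We record two facts, for $n\ge1$.

**(F1)** A point that lies in anchor boxes at all large times is an anchor. This is because an anchor box of $\mathcal M_n$ contains just one member of $\varphi_n$.

**(F2)** Let $W$ be a large side at time $n$. The small sides cut out of $W$ at time $n+1$ have their centres in $T_{m_{n-1}}$. Indeed, such a centre is either the mark of $W$, which was a spare point, or $c_{n-1}$.

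**Step 4: following a word.** Consider a reduced word
$$w=w_kh^{\epsilon_k}\cdots w_1h^{\epsilon_1}w_0,$$
where $k\ge1$, $\epsilon_i=\pm1$, and the $w_i$ are old, possibly empty. Evaluating $w$ at a point gives $k$ *steps* $y_i=h^{\epsilon_i}(x_i)$, with $x_i,y_i\in Y_0$ and $x_{i+1}=w_i(y_i)$.

At time $n$, step $i$ determines a box, with an *entry side* containing $x_i$ and an *exit side* containing $y_i$. Call the step *forward* if its entry side is large, and *backward* if its exit side is large. Otherwise it uses an anchor box. For all $n$ beyond a bound depending only on $w$:

**(F3)** If step $i$ is forward, so is step $i+1$. If step $i+1$ is backward, so is step $i$.

To see this, let step $i$ be forward, so that $y_i\in O_{m_{n-1}}(p)$, where $p\in P$ is the centre of its exit side. Suppose the entry side of step $i+1$ is small, with centre $t$. By (a), $w_i$ is empty and $t=p$. Since $P_0\cap P_1=\emptyset$, the two sides are both first sides or both second sides. Thus $\epsilon_{i+1}=-\epsilon_i$, and $w$ is not reduced. The backward case is the same argument with $w_i^{-1}$.

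Now evaluate $w$ at a point of $Z$. Then $x_1\in Z$, so by (b) step 1 is forward at all large times. By (F3), so is step $k$. Hence $y_k\notin Z$ by (b), and therefore $w_k(y_k)\notin Z$. Also $w_k(y_k)\notin\bigcup\mathcal C$ by (c). This proves (ii) and (iii).

For (i), countability of the fixed set is invariant under conjugation in the free group. So we may assume that $w$ is as above, is cyclically reduced, and has $w_0$ empty. For a fixed point of $w$, (F3) holds with indices modulo $k$. By (F1) there are arbitrarily large times at which some step does not use an anchor box. At such a time all steps are forward or all are backward. By symmetry it suffices to treat the forward case.

We claim that if all steps are forward at a large time $n$, then they are all forward at time $n+1$, and their boxes at time $n$ determine their boxes at time $n+1$.

Suppose the entry side of step $i+1$ at time $n+1$ is small, with centre $t$. By (F2), $t\in T_{m_{n-1}}$ and $x_{i+1}\in O_{m_{n-1}}(t)$. This gives the same contradiction as in (F3). So all steps remain forward. It follows that $y_i\in O_{m_n}(p)$, where $p$ is the mark of its exit side at time $n$. By (a), $x_{i+1}\in[w_i(p)]_n$. This determines the piece containing $x_{i+1}$, and hence its new box, proving the claim.

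Each such fixed point is therefore determined by a number $n$ and $k$ boxes of $\mathcal M_n$. There are only countably many possibilities. ∎

## 3. Proof of Theorem A

### Cuts

A *cut* is a continuous function from a cocountable subset of $K$ to $\{0,1\}$. We identify cuts that agree off a countable set. They form a Boolean algebra containing the clopen sets. Almost homeomorphisms act on it as automorphisms, by $ha=a\circ h^{-1}$.

Two cuts have the same *germ* at $x$ if they agree, off a countable set, on a neighbourhood of $x$. A cut has a constant germ at all but countably many points. A word $w$ defined at $x$ carries germs at $x$ isomorphically to germs at $w(x)$.

Let $B$ be an algebra of cuts containing the clopen sets, and let $B_x$ be its algebra of germs at $x$. The Stone space $\operatorname{St}(B)$ maps naturally onto $K$, with fibre $\operatorname{St}(B_x)$ over $x$. Every nonzero cut lies above a nonempty clopen set. So this map is irreducible, and $\operatorname{St}(B)$ is separable and crowded.

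Order $K$ lexicographically. For $r\in K$, let $\chi_r$ be the cut that is $0$ below $r$ and $1$ above $r$. All but countably many points of any set $A\subseteq K$ are two-sided accumulation points of $A$.

### The recursion

Let $(C_\alpha)_{\alpha<\mathfrak c}$ list the uncountable closed nowhere dense subsets of $K$. Let $(D_\alpha,E_\alpha)_{\alpha<\mathfrak c}$ list the pairs of countable subsets of $K\times2$ with dense projections to $K$.

At stage $\alpha$ we choose a countable set $N_\alpha$, a countable algebra $A_\alpha$, a homeomorphism $h_\alpha$ of $K\setminus N_\alpha$, and a point $r_\alpha$. We use the following notation.

- $W_\alpha$ is the set of reduced words in the $h_\beta$, $\beta<\alpha$.
- $B_\alpha$ is generated by the clopen sets and the cuts $w\chi_{r_\beta}$, for $w\in W_\alpha$ and $\beta<\alpha$.
- $S_\alpha=\{w(r_\beta):w\in W_\alpha,\ \beta<\alpha,\ r_\beta\in\operatorname{dom}w\}$.
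- $Z_\alpha=\{r_\beta:\beta<\alpha\}\cup\bigcup_{\beta\le\alpha}N_\beta$.

The requirements are:

1. $A_\alpha\subseteq B_\alpha$ contains the clopen sets, has only constant germs outside $N_\alpha$, and satisfies $(A_\alpha)_x=(B_\alpha)_x$ for $x\in N_\alpha$. The map $h_\alpha$ is induced by a homeomorphism $H_\alpha$ of $Y_\alpha=\operatorname{St}(A_\alpha)$ that preserves the preimage of $N_\alpha$.
2. $(h_\beta)_{\beta\le\alpha}$ is almost free, and $w[Z_\alpha]\cap Z_\alpha=\emptyset$ for $w\in W_{\alpha+1}\setminus W_\alpha$.
3. No word in $W_{\alpha+1}$ maps $r_\alpha$ into $Z_\alpha$, and no nonempty one fixes $r_\alpha$.
4. $r_\alpha\in C_\alpha$. If $\beta\le\alpha$, $w\in W_{\alpha+1}$ and $w(r_\alpha)\in C_\beta$, then $r_\alpha$ is a two-sided accumulation point of $w^{-1}[C_\beta]$.
5. Under CH, $w[Z_\alpha]\cap C_\beta=\emptyset$ for $\beta\le\alpha$ and $w\in W_{\alpha+1}\setminus W_\alpha$.

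By (1), the action of $h_\alpha$ on cuts restricts on $A_\alpha$ to the action of $H_\alpha$ on the clopen subsets of $Y_\alpha$.

**Lemma 2.** *Suppose (1)–(4) hold below $\alpha\le\mathfrak c$.*

(a) *Each $x\in S_\alpha$ has a unique representation $w(r_\gamma)$. Put $a_x=w\chi_{r_\gamma}$.*

(b) *$N_\beta\cap S_\alpha=N_\beta\cap S_\beta$ for $\beta<\alpha$.*

(c) *If $x\in S_\alpha$, then $(B_\alpha)_x$ has four elements and is generated by the germ of $a_x$. Otherwise it consists of the two constant germs.*

*Proof.* (a) Two representations would give $u(r_\gamma)=r_{\gamma'}$ with $u$ reduced, and with $u$ nonempty or $\gamma\ne\gamma'$. Let $\xi$ be the largest of $\gamma$, $\gamma'$ and the indices in $u$. If $\xi\in\{\gamma,\gamma'\}$, this contradicts (3) at stage $\xi$. Otherwise it contradicts (2).

(b) Suppose $w(r_\gamma)\in N_\beta$, and let $\xi$ be the largest of $\gamma$ and the indices in $w$. If $\xi\ge\beta$, then $N_\beta\subseteq Z_\xi$, and again (2) or (3) is contradicted.

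(c) We use induction on $\alpha$. Let $\mathcal S_x$ be the asserted algebra of germs. The germ of $a_x$ at $x$ is nonconstant by (4), and clearly $\mathcal S_x\subseteq(B_\alpha)_x$. Let $B'$ be the algebra of cuts whose germ at every $x$ lies in $\mathcal S_x$. It contains the clopen sets and the $\chi_{r_\gamma}$, $\gamma<\alpha$. It suffices to show that $ha\in B'$ whenever $a\in B'$ and $h=h_\beta^{\pm1}$, $\beta<\alpha$.

For $x\notin N_\beta$, the map $h$ carries $\mathcal S_{h^{-1}(x)}$ onto $\mathcal S_x$, by (a). So the germ of $ha$ at $x$ is as required.

For $x\in N_\beta$ we have $\mathcal S_x=(A_\beta)_x$, by (b), the induction hypothesis and (1). Let $y\in Y_\beta$ lie over $x$, and let $H=H_\beta^{\pm1}$ correspond to $h$. Then $H^{-1}(y)$ lies over a point of $N_\beta$, near which $a$ agrees with a member of $A_\beta$. So the ultrafilter $H^{-1}(y)$ contains an element below $a$ or below $\neg a$. Hence $y$ contains an element below $ha$ or below $\neg ha$.

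Choose such an element for each of the finitely many $y$ over $x$. Their join has germ $1$ at $x$. So near $x$, the cut $ha$ agrees with the join of those that lie below it. Its germ therefore lies in $(A_\beta)_x=\mathcal S_x$. ∎

We now carry out stage $\alpha$. Let $(x,i)\in K\times2$ *name* the point of $\operatorname{St}(B_\alpha)$ over $x$ at which $a_x$ has value $i$, if $x\in S_\alpha$. If $x\notin S_\alpha$, let it name the only point over $x$.

Start with the clopen algebra, and with a countable set containing the projections of $D_\alpha,E_\alpha$ and a dense set disjoint from those projections. Alternately add $a_x$ to the algebra for each $x\in S_\alpha$ in the set, and add to the set all points where the algebra has a nonconstant germ. After $\omega$ steps we obtain $A_\alpha$ and $N_\alpha$ as in (1).

The space $Y_\alpha$ is a Cantor set, and its map to $K$ is at most two-to-one. Apply Lemma 1 to $(h_\beta)_{\beta<\alpha}$, the set $Z_\alpha$, and the images in $Y_\alpha$ of the sets named by $D_\alpha,E_\alpha$. This is allowed because $|\alpha|+\aleph_0<\mathfrak c=\mathfrak b$. Under CH use also $\mathcal C=\{C_\beta:\beta\le\alpha\}$. We obtain $H_\alpha$ and $h_\alpha$ satisfying (1), (2) and (5). Finally, (3) and (4) exclude fewer than $\mathfrak c$ points of $C_\alpha$, so $r_\alpha$ can be chosen.

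### The space

Let $X=\operatorname{St}(B_{\mathfrak c})$ and $S=S_{\mathfrak c}$, and let $\pi:X\to K$ be the natural map. Then $X$ is compact, zero-dimensional, separable and crowded. The fibres of $\pi$ have at most two points, so every point is a $G_\delta$ and $X$ is first countable.

*$X$ is CDH.* Any countable dense $D,E\subseteq X$ are named by some pair $(D_\alpha,E_\alpha)$. By Lemma 2, the maps $X\to\operatorname{St}(B_\alpha)\to Y_\alpha$ are bijective over $N_\alpha$, and the first preserves names there. The automorphism $h_\alpha$ of $B_{\mathfrak c}$ induces a homeomorphism of $X$ lifting $H_\alpha$. It maps $D$ onto $E$.

*Closed subspaces.* Call $x\in S$ *two-sided for* $C\subseteq K$ if, for each $i\in\{0,1\}$, there are points of $C$ arbitrarily near $x$ at which $a_x$ has constant germ $i$. We have:

$(*)$ If $L\subseteq X$ is closed, $C\subseteq\pi[L]$, and $x$ is two-sided for $C$, then $\pi^{-1}(x)\subseteq L$.

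Indeed, $x$ belongs to both closed sets $\pi[L\cap\{a_x=i\}]$.

If $L$ is uncountable and closed, then $\pi[L]$ contains $\mathfrak c$ many of the sets $C_\alpha$. By (4) and $(*)$, $L$ contains both points over each corresponding $r_\alpha$. A clopen subset of $L$ is the trace of a cut in $B_{\mathfrak c}$, so it separates only countably many of these pairs. Thus $L$ has weight at least $\mathfrak c$. Equality holds because $|B_{\mathfrak c}|\le\mathfrak c$.

*The CH case.* We first show that $\pi^{-1}[\pi[L]]\setminus L$ is countable for every closed $L\subseteq X$.

Put $C=\pi[L]$. Points of $S\cap\operatorname{int}C$ are two-sided for $C$. The boundary of $C$ is either countable or equal to some $C_\beta$. In the latter case, let $x=w(r_\gamma)\in C_\beta\setminus S_\beta$, and let $\xi\ge\beta$ be the largest of $\gamma$ and the indices in $w$. By (5), $\xi=\gamma$. By (4), $x$ is then two-sided for $C_\beta$. Since $S_\beta$ is countable, the assertion follows from $(*)$.

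Consequently every closed set is a $G_\delta$ set minus a countable set, and hence is a $G_\delta$. So the compact space $X$ is hereditarily Lindelöf.

Given $A\subseteq X$, choose a countable $A_0\subseteq A$ with $\pi[A_0]$ dense in $\pi[A]$. The assertion, applied to $L=\overline{A_0}$, shows that $A\setminus\overline{A_0}$ is countable. So $A$ is separable. This proves Theorem A. ∎

## 4. Tools on the sphere

Let $M=\mathbb C\cup\{\infty\}$, with the spherical metric $\rho$. We use these classical facts.

**(S1)** The inverse limit of a sequence of 2-spheres with monotone surjective bonding maps is a 2-sphere. Such maps are uniform limits of homeomorphisms [Yo], so Brown's theorem [Br] applies.

**(S2)** If $\Omega\subseteq\mathbb C$ is open, every embedding $\Omega\to\mathbb C$ can be approximated by a piecewise linear embedding, within any positive continuous error function [Mo, §6].

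**(S3)** A locally Lipschitz map from an open subset of $\mathbb C$ to $\mathbb C$ has countable fibres over almost every point. This follows from the area formula [Fe, 3.2.3].

**(S4)** A compact totally disconnected subset of a 2-sphere is covered by the interiors of finitely many disjoint, arbitrarily small closed discs [Mo, §13]. If $\Delta'\subseteq\operatorname{int}\Delta$ are closed discs, every orientation-preserving embedding $\Delta'\to\operatorname{int}\Delta$ extends to a homeomorphism of $\Delta$ fixing its boundary pointwise (the Schoenflies and annulus theorems).

### Blowing up points

Let $J(z)=(z+1/z)/2$, and put $f(re^{i\phi})=J((1+r)e^{i\phi})$ and $f(\infty)=\infty$. Then $f$ is a homeomorphism from $M\setminus\{0\}$ onto $M\setminus[-1,1]$, and $f(re^{i\phi})\to\cos\phi$ uniformly as $r\to0$. Its inverse extends to a continuous map $\kappa:M\to M$ collapsing $[-1,1]$ to $0$.

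Given $S\subseteq M$ and homeomorphisms $\tau_x$ of $M$ with $\tau_x(0)=x$ for $x\in S$, put $f_x=f\tau_x^{-1}$ and
$$M[S]=\{(y,(z_x)_{x\in S})\in M\times M^S:\ \tau_x\kappa(z_x)=y\text{ for all }x\in S\}.$$
This is a resolution in the sense of Fedorchuk. Since $z_x=f_x(y)$ for $y\ne x$, the projection $M[S]\to M$ has arcs as fibres over $S$ and singletons elsewhere.

For finite $S$, the space $M[S]$ is a sphere, obtained by replacing disjoint discs by filled ellipses, and the projection is irreducible. In general $M[S]$ is the inverse limit of these spheres under monotone maps. Hence it is a locally connected continuum and the projection is irreducible. For countable $S$ it is a sphere, by (S1).

Call a group action *almost free* if each nonidentity element has only countably many fixed points.

**Lemma 3.** *Let a countable group $G$ act almost freely on $M$. Let $C\subseteq M$ be a Cantor set, and let $x\in C$ have trivial stabilizer. There are a sphere $M'$ with an almost free $G$-action and an equivariant, monotone, irreducible map $\pi:M'\to M$ whose nontrivial fibres lie exactly over $Gx$. Moreover, every closed $L\subseteq M'$ with $\pi[L]\supseteq C$ has at least two points over $x$.*

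*Proof.* Take coordinates with $x=0$. Choose $c_n\in C\setminus Gx$ with $|c_n|$ strictly decreasing to $0$. A suitable twist $\tau_x(z)=e^{i\theta(|z|)}z$ sends $(-1)^n|c_n|$ to $c_n$ for every $n$. Put $\tau_{gx}=g\tau_x$ and $M'=M[Gx]$, with the action
$$g(y,(z_u)_u)=(gy,(z_{g^{-1}u})_u).$$
A fixed point of $g\ne1$ projects to a fixed point, which lies outside $Gx$. So the action is almost free. The set $L$ contains the unique point over each $c_n$, and the $z_x$-coordinates of these points accumulate at both $1$ and $-1$. ∎

### Adding a homeomorphism

**Lemma 4.** *Let $h,v$ be homeomorphisms of $M$, let $\Omega$ be open and not dense, and let $Z$ be countable. Let $\eta:M\to[0,\infty)$ be continuous and positive on $\Omega$. There is a homeomorphism $h'$, equal to $h$ off $\Omega$, such that $\rho(h'(x),h(x))\le\eta(x)$ for all $x$, and such that $\{a\in\Omega:h'(a)=v(a)\}$ is countable and misses $Z$.*

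*Proof.* Take coordinates in which $\Omega\subseteq\mathbb C$ is bounded, and put $u=v^{-1}h$. If $u^{-1}(\infty)\in\Omega$, it is not a fixed point of $u$, so we may delete it from $\Omega$.

By (S2), approximate $u|\Omega$ by a piecewise linear embedding $u'$ into $u[\Omega]$, with error tending to $0$ at the boundary of $\Omega$. Extended by $u$, this is a continuous injection $M\to M$, and hence a homeomorphism.

Let $\lambda\ge0$ be $\frac12$-Lipschitz on $\mathbb C$ and positive exactly on $\Omega$. It can be chosen below any given positive continuous function on $\Omega$. For $|s|\le1$, the map $\theta_s(y)=y+\lambda(y)s$ is a homeomorphism equal to the identity off $\Omega$, and $|\theta_s^{-1}(x)-x|\le2\lambda(x)$. If the approximation error and then $\lambda$ are chosen small enough, $h'=vu'\theta_s^{-1}$ satisfies the required estimate for all such $s$.

For $y\in\Omega$ and $a=\theta_s(y)$, we have $h'(a)=v(a)$ exactly when
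$$\frac{u'(y)-y}{\lambda(y)}=s,$$
and in that case $a=u'(y)$. The left side is locally Lipschitz. By (S3), for almost every $s$ there are only countably many solutions. Avoiding $Z$ excludes only countably many further values of $s$. ∎

**Lemma 5.** *Let a countable free group $G$ act almost freely on $M$, and let $D,E$ be countable dense sets. The action extends to an almost free action of $G*\mathbb Z$ in which the new generator maps $D$ onto $E$.*

*Proof.* A *condition* is a pair $(h,\eta)$, where $h$ is a homeomorphism and $\eta:M\to[0,\infty)$ is continuous. We require that $F=\eta^{-1}(0)$ is countable and that $x\in D\Leftrightarrow h(x)\in E$ for $x\in F$.

A condition $(h',\eta')$ *extends* $(h,\eta)$ if $\rho(h'(x),h(x))+\eta'(x)\le\eta(x)$ for all $x$. A map $h^*$ *obeys* $(h,\eta)$ if $\rho(h^*(x),h(x))\le\eta(x)$ for all $x$.

Suppose $h'$ is within $\eta/2$ of $h$, and $F'\supseteq F$ is a closed countable set on which $x\in D\Leftrightarrow h'(x)\in E$. Then $(h',\min\{\eta/2,\rho(\cdot,F')\})$ is an extension. Small local moves therefore let us put any given point of $D$ into $F$, or any given point of $E$ into $h[F]$. By shrinking $\eta$, we can also ensure that $\eta\le1/n$ and that every map obeying the condition separates points at distance at least $1/n$.

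Fix a reduced word $s_n\cdots s_1$ in the free generators of $G*\mathbb Z$, and suppose the set $I$ of positions of the new generator or its inverse is nonempty. A *loop* is a tuple $\xi=(x_0,\dots,x_n)$ with $x_n=x_0$ and $x_i=s_i(x_{i-1})$ for $i\notin I$. For $i\in I$, let $(a_i,b_i)$ be $(x_{i-1},x_i)$ if the exponent of $s_i$ is $+1$, and $(x_i,x_{i-1})$ otherwise. An *$h$-loop* is a loop with $b_i=h(a_i)$ for all $i\in I$. It is determined by any one of its entries.

Fix disjoint closed round discs $A_i$, $i\in I$. Let $\Xi$ be the compact set of loops with $a_i\in A_i$ for all $i\in I$.

*Claim. Every condition has an extension such that, for each homeomorphism $h^*$ obeying it, $\Xi$ contains only countably many $h^*$-loops.*

Assume $\Xi\neq\emptyset$, and enlarge the $A_i$ slightly to disjoint open discs $U_i$. We treat the indices $i\in I$ in turn, changing the current map $h$ on $U_i\setminus F$ by at most $\eta/(2|I|)$.

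Such a change does not affect the equations $b_j=h(a_j)$ for $j\ne i$. Going round the loop without using position $i$ therefore expresses all entries as images of $a_i$ under homeomorphisms that do not depend on the change. In particular $b_i=v(a_i)$ for one such homeomorphism $v$. Let $Z$ be the countable set of values of $a_i$ for which some entry lies in $D\cup E$, and apply Lemma 4.

For the new map $h'$, the $h'$-loops in $\Xi$ with $a_i\notin F$ are countable in number and have no entry in $D\cup E$. Those with $a_i\in F$ were already $h$-loops.

After all indices have been treated, the resulting map $h'$ thus has only countably many $h'$-loops in $\Xi$. Each of them either has all its $a_i$ in $F$ or has no entry in $D\cup E$. Add all their points $a_i$ to $F$, obtaining $F'$. This set is countable and, by compactness, closed. As above, it yields an extension $(h',\eta')$.

It remains to prevent new loops. Put
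$$e(\xi)=\max_{i\in I}\rho(b_i,h'(a_i)),\qquad
\delta(x)=\tfrac12\min_{\xi\in\Xi,\ i\in I}\big(e(\xi)+\rho(x,a_i)\big).$$
The function $\delta$ is continuous and its zeros lie in $F'$. So $(h',\min\{\eta',\delta\})$ is a further extension. If $h^*$ obeys it and $\xi\in\Xi$ is an $h^*$-loop, then
$$e(\xi)\le\max_i\delta(a_i)\le e(\xi)/2.$$
Thus $\xi$ is an $h'$-loop, and the claim follows.

Build a sequence of successive extensions meeting all the requirements above. Here we use all words, and all choices of discs from a countable family whose interiors form a base. The uniform limit $h$ obeys every condition in the sequence. It is injective, hence a homeomorphism, and $h[D]=E$.

We show by induction on length that each nonempty reduced word has countably many fixed points. For words of $G$ this is given. For other words, fixed points correspond to $h$-loops.

If $x_0,\dots,x_{n-1}$ are not distinct, some entry is fixed by a shorter nonempty reduced word. There are only countably many such loops. If they are distinct, then so are the $a_i$. Indeed, $a_i=a_j$ with $i<j$ implies $b_i=b_j$. Equal exponents would then give $x_{i-1}=x_{j-1}$. Opposite exponents would give $x_i=x_{j-1}$, so $j=i+1$ and the word would not be reduced. Each remaining loop therefore lies in one of the countably many sets $\Xi$ that we treated. ∎

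## 5. Proof of Theorem B

The arcs created by Lemma 3 contain Cantor sets, so their points must be blown up in turn. The next lemma lets us stop this process at every point.

We use the weak diamond theorem of Devlin and Shelah [DS], in the form given by [HK, Theorem 2.2]. If $2^{\aleph_0}<2^{\aleph_1}$, then for every $c:M^{<\omega_1}\to2$ there is $\gamma:\omega_1\to2$ such that $\{\delta:c(p|\delta)=\gamma(\delta)\}$ is stationary for every $p\in M^{\omega_1}$.

**Lemma 6** (CH). *There are sets $\Phi_\delta\subseteq M^\delta$, for limit $\delta<\omega_1$, with the following properties.*

(a) *Every $p\in M^{\omega_1}$ satisfies $p|\delta\in\Phi_\delta$ for some limit $\delta$.*

(b) *For any countable family of continuous maps $\phi_i:K\to M^{\delta_i}$, there are uncountably many $x\in K$ for which no $i$ satisfies both $\phi_i(x)\in\Phi_{\delta_i}$ and $\phi_i^{-1}(\phi_i(x))=\{x\}$.*

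*Proof.* List in type $\omega_1$ all triples consisting of such a family, a function $\gamma_0$ from the set of its ordinals $\delta_i$ to $2$, and a countable set $Z\subseteq K$. We define $c$ recursively, colouring countably many points at each step.

Given a triple, choose $x\notin Z$ such that $\{x\}$ is not the $\phi_i$-preimage of an already coloured point, for any $i$. For each $i$ with $\phi_i^{-1}(\phi_i(x))=\{x\}$, put $c(\phi_i(x))=1-\gamma_0(\delta_i)$. At the end, colour the remaining points arbitrarily.

Take $\gamma$ from weak diamond and put $\Phi_\delta=\{y\in M^\delta:c(y)=\gamma(\delta)\}$. Then (a) holds. For (b), use the triples in which $\gamma_0$ is a restriction of $\gamma$. ∎

We construct a continuous inverse system $(X_\alpha,\pi^\beta_\alpha)_{\alpha\le\beta<\omega_1}$ of spheres, each identified with $M$. The free group $G_\alpha$ on generators $g_\xi$, $\xi<\alpha$, will act almost freely on $X_\alpha$. For limit $\delta$, call $y\in X_\delta$ *frozen* if $(\pi^\delta_\xi(y))_{\xi<\delta}\in\Phi_\delta$. We maintain two conditions.

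- Each $\pi^\beta_\alpha$ is $G_\alpha$-equivariant, monotone and irreducible, and has only countably many nontrivial fibres.
- Its fibres over frozen points, and over points with nontrivial $G_\alpha$-stabilizer, are singletons.

At a limit stage, take the inverse limit with the induced action. It is a sphere by (S1), and both conditions persist. The second condition shows that the action is almost free.

By CH we can arrange that each stage $\beta$ considers some $\alpha\le\beta$ and a triple $(C,D,E)$ consisting of a Cantor set and two countable dense sets in $X_\alpha$, and that every such triple is eventually considered.

At stage $\beta$, choose a Cantor subset of $C$ over which $\pi^\beta_\alpha$ is one-to-one. Its preimage $C'\subseteq X_\beta$ is a Cantor set. Apply Lemma 6(b) to the maps
$$C'\ni x\mapsto(\pi^\beta_\xi(gx))_{\xi<\delta}\qquad(g\in G_\beta,\ \delta\le\beta\text{ a limit}).$$
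Among the uncountably many points it provides, choose $x$ with trivial stabilizer. No point of $G_\beta x$ lies over a frozen point. For a frozen point has only one preimage in $X_\beta$, so this would contradict the choice of $x$.

Apply Lemma 3 to $C'$ and $x$ to obtain $X_{\beta+1}$. Both conditions are preserved. Then define the action of $g_\beta$ by Lemma 5. If the preimages of $D$ and $E$ in $X_{\beta+1}$ are both countable, we make $g_\beta$ map the first onto the second; they are dense by irreducibility. Otherwise we use any two countable dense sets.

Let $X$ be the inverse limit, with projections $\pi_\alpha$. These are monotone and irreducible. So $X$ is a nondegenerate separable continuum. It is locally connected, because the preimages of connected open sets form a base.

By Lemma 6(a), each $p\in X$ projects to a frozen point of some $X_\delta$, and so is the only point over it. Thus $p$ is a $G_\delta$, and $X$ is first countable.

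Let $D,E\subseteq X$ be countable and dense. By the previous paragraph, for some $\alpha$ they are the full preimages of $\pi_\alpha[D]$ and $\pi_\alpha[E]$. Let $\beta$ be a stage that considers these two sets. Then $g_\beta$ maps $\pi_{\beta+1}[D]$ onto $\pi_{\beta+1}[E]$. It acts compatibly on all later spaces, so it induces a homeomorphism of $X$ mapping $D$ onto $E$.

Finally, suppose $L\subseteq X$ is a Cantor set. The complement of the diagonal in $L^2$ is Lindelöf, so $\pi_\alpha|L$ is injective for some $\alpha$. Let $\beta\geq\alpha$ be a stage that considers $C=\pi_\alpha[L]$. Then $C'\subseteq\pi_\beta[L]$. By Lemma 3, $\pi_{\beta+1}[L]$ has two points over one point of $X_\beta$. This contradicts the injectivity of $\pi_\alpha|L$. ∎

## 6. Proof of Theorem C

Fix a Cantor set $C\subseteq\mathbb C$. In ZFC there is a $\lambda'$-set $\Lambda\subseteq C$ of size $\aleph_1$; see [Mi, §5]. This means that for each countable $A$ there is a $\sigma$-compact set $F^0$ with $\Lambda\setminus A\subseteq F^0\subseteq C\setminus A$.

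Let $\Gamma$ be the countable group of maps $z\mapsto az+b$, where $a>0$ and $a,b$ are algebraic. Put $S=\Gamma\Lambda$ and $\tau_x(z)=z+x$. Let $X=M[S]$, with projection $\pi:X\to M$.

By Section 4, $X$ is a separable, locally connected continuum. The fibres of $\pi$ are metrizable $G_\delta$ sets, so $X$ is first countable. No countable set of coordinates separates its points, so its weight is exactly $\aleph_1$. It remains to prove that $X$ is CDH.

**A lifting criterion.** Let $T\subseteq S'\subseteq\mathbb C$, and let $q:M[T]\to M$ be the projection. Identify points of $M\setminus T$ with their preimages under $q$. Suppose a homeomorphism $h$ of $M[T]$ permutes $S'\setminus T$, and that for each $x\in S'\setminus T$,
$$\rho\big(f_{h(x)}(qh(y)),\,f_x(q(y))\big)\to0\quad\text{as }y\to x,\ y\neq x.\tag{L}$$
Then $h$ lifts to a homeomorphism of $M[S']$.

To see this, send the arc over $x$ to the arc over $h(x)$, preserving the coordinate in $[-1,1]$. This defines a bijection $\hat h$ over $h$. The function $z_{h(x)}\circ\hat h$ is continuous off the arc over $x$. By (L) and the continuity of $z_x$, it is also continuous at points of that arc. So $\hat h$ is a continuous bijection of a compact space.

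Elements of $\Gamma$ preserve $\arg(y-x)$, so they satisfy (L). Thus $\Gamma$ acts on $M[T]$ whenever $T$ is $\Gamma$-invariant.

**Setting up.** Let $D,E\subseteq X$ be countable and dense. Put $A=\Gamma\pi[D\cup E]$ and $T=S\cap A$, and let $Y$ be the sphere $M[T]$. The map $X\to Y$ is one-to-one over $q^{-1}[A]$, so we may regard $D,E$ as dense subsets of $Y$. Every element of $\Gamma$ is a square in $\Gamma$, so $\Gamma$ preserves the orientation of $Y$.

Take $F^0$ as above and put $F=\Gamma F^0$, regarded as a subset of $Y$. This set is $\Gamma$-invariant, contains $S\setminus T$, and misses $D\cup E$. Write it as a countable union of compact totally disconnected sets $F_k$.

We construct orientation-preserving homeomorphisms $h_n$ of $Y$, increasing compact sets $L_n\subseteq F$, and increasing finite sets $D_n\subseteq D$. We start with the identity and empty sets, and require:

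1. Near each point of $L_n$, the map $h_n$ agrees with an element of $\Gamma$. Also $h_n[D_n]\subseteq E$.
2. $h_{n+1}=h_n$ on $L_n\cup D_n$. In a fixed metric on $Y$, the maps $h_{n+1}^{\pm1}$ are uniformly within $2^{-n}$ of $h_n^{\pm1}$.
3. For $x\in L_n$ and $y\ne x$,
$$\rho\big(f_{h_n(x)}(qh_{n+1}(y)),\,f_{h_n(x)}(qh_n(y))\big)\le2^{-n}.$$

Let $W$ be a compact set disjoint from $L_n\cup D_n$. Then (2) and (3) hold for $h_{n+1}=h_n\theta$ whenever $\theta$ is supported in $W$ and close enough to the identity. For (3), this follows from uniform continuity on $L_n\times W$.

**The back-and-forth steps.** Both $L_n$ and $h_n[L_n]$ lie in $F$, so they miss $D\cup E$. A small local move can therefore put any given point of $D$ into $D_{n+1}$, or any given point of $E$ into $h_{n+1}[D_{n+1}]$.

We can also arrange $F_k\subseteq L_{n+1}$ for a given $k$. Let $O\supseteq L_n$ be the open set on which $h_n$ agrees locally with elements of $\Gamma$. Choose a relatively clopen $F'\subseteq F_k$ that contains $F_k\setminus O$ and misses $L_n$. Choose a compact neighbourhood $W$ of $F'$ missing
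$$L_n\cup D_n\cup(F_k\setminus F')\cup\{\infty\}.$$
By (S4), cover $F'$ by the interiors of finitely many disjoint, sufficiently small closed discs $\Delta\subseteq W$. In each, take a closed disc $\Delta'\subseteq\operatorname{int}\Delta$ whose interior contains $F'\cap\Delta$.

Since $q$ is irreducible, $h_n[\operatorname{int}\Delta]$ contains the preimage of a nonempty open subset of $M$. Since $q[\Delta']$ is bounded, some $g\in\Gamma$ maps $\Delta'$ into $h_n[\operatorname{int}\Delta]$. By (S4), $h_n^{-1}g|\Delta'$ extends to a homeomorphism of $\Delta$ fixing its boundary. Let $\theta$ combine these extensions and be the identity elsewhere. Then $h_{n+1}=h_n\theta$ and $L_{n+1}=L_n\cup F_k$ satisfy (1)–(3).

The same construction applied to $h_n^{-1}$ arranges $F_k\subseteq h_{n+1}[L_{n+1}]$.

Carry out all these countably many steps. By (2), the limit $h$ is a homeomorphism, and $h[D]=E$. For $x\in F$, both $h(x)$ and $h^{-1}(x)$ lie in $\Gamma x$. So $h$ permutes $S\setminus T$.

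If $x\in L_n$, then (1) and (3) bound the upper limit of the expression in (L) by $2^{1-n}$. Each $x\in S\setminus T$ lies in $L_n$ for all large $n$, so (L) holds. Thus $h$ lifts to a homeomorphism of $X$ mapping $D$ onto $E$. ∎
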